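\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sw}{\mathsf w}
\newcommand{\sv}{\mathsf v}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Mutation--selection balance and slow drift of quantitative alleles with sexual reproduction}
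\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The continuum-of-alleles model of Kimura and Lande describes the genetic variation that mutations maintain in a polygenic trait under stabilizing selection. In the presence of recombination and epistasis, its long-term behaviour has been studied through Gaussian closures, formal expansions, or under the assumption of linkage equilibrium. Here, we analyse the equation itself for small mutational variance, with any number of loci, any linkage map, and a bounded selection function of arbitrary strength whose optimal genotypes form a manifold $\Gamma$. We prove that there is an invariant manifold of nearly Gaussian densities, parametrized by $\Gamma$, which attracts exponentially all populations that start nearly monomorphic close to $\Gamma$. This justifies the Kimura--Lande formula for the genetic variance, uniformly for large times. On this manifold, the dominant alleles follow an explicit second canonical equation, which does not depend on the linkage map and is not of gradient type. As a consequence, an equilibrium need not be reached. For an additive trait with unequal mutational variances, asymmetric selection makes the allelic effects diverge at constant speed, although mutations are unbiased. For general selection functions, every flow on a compact manifold arises as a second canonical equation.
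\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and biological motivations}

A trait controlled by several genes can reach its optimal value through many different genotypes. For instance, a weak promoter can be compensated by a strong transcription factor. Two questions then arise about a well-adapted population. How much variation do mutations maintain in it? And which of the optimal genotypes does it eventually carry? The first question led Kimura \cite{Kimura} and Lande \cite{Lande} to the continuum-of-alleles model. The second one is the problem of the evolution of genetic architecture \cite{HHW}.

Dekens and Mirrahimi \cite{DM} proposed to study this model for general selection functions and without the Gaussian approximation. They treated two loci on bounded intervals of rescaled time, and left the inclusion of mutations as a project. The aim of the present paper is to answer both questions for the model with mutations and $L\ge2$ loci:
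\begin{equation}\label{Pn}\tag{$P(n)$}
\partial_{\bt} n=\eps^2\Delta n+r\sum_{S\subset\{1,\dots,L\}}\pi_S\,\frac{n_S\otimes n_{S^c}}{\rho}-\big(m(x)+\kappa\rho\big)n,\qquad \rho=\int_{\R^L}n\,dx .
\end{equation}
The unknown $n(\bt,x)$ is the density of haploid individuals with allele $x_i\in\R$ at locus $i$. For a set of loci $S$, we denote by $n_S$ the marginal of $n$ on these loci, with $n_\emptyset=\rho$ and $n_i=n_{\{i\}}$. Individuals mate at random at rate $r$. With probability $\pi_S$, the offspring inherits the loci in $S$ from its first parent and the other loci from the second one. The mortality is $m(x)$ due to selection and $\kappa\rho$ due to competition. The Laplacian is Kimura's description of unbiased mutations with small effects. Unequal mutational variances reduce to this case by rescaling each $x_i$. The model of \cite{DM} corresponds to $L=2$, $\pi_S=1/4$ and no Laplacian.

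As in \cite{DM}, we use the time variable $t=\eps\bt$. The genotype frequencies $p=n/\rho$ solve the closed equation
\begin{equation}\label{Pp}\tag{$P_\eps$}
\eps\,\partial_tp=\eps^2\Delta p+r\sum_S\pi_S\big(p_S\otimes p_{S^c}-p\big)-(m-\bar m)\,p,\qquad \bar m(t)=\int m\,p(t),
\end{equation}
and the population size is recovered from $\eps\dot\rho=(r-\bar m-\kappa\rho)\rho$. We normalize $\min m=0$, so that $\bar m$ is the genetic load.

\subsection{State of the art}

For one haploid locus, or without recombination, \eqref{Pp} is a linear equation up to normalization, and its long-term behaviour is a spectral problem \cite{Burger}. For several recombining loci, Lande \cite{Lande} computed equilibria assuming that the allelic distribution is normal. Fleming \cite{Fleming} obtained corrections by a formal expansion, and Turelli and Barton \cite{TB} by moment equations. The biological range of validity of this regime of frequent small mutations is discussed in \cite{Turelli}. Multilinear epistasis was analysed in \cite{HHW,AKH} by means of approximations at linkage equilibrium. Waxman and Peck \cite{WP} found that \emph{biased} mutations make the allelic effects change indefinitely.

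Rigorous long-time results with recombination are available for selection without epistasis \cite{BB}, in a limit of infinitely fast recombination \cite{ESW}, and for finitely many alleles under weak selection or weak epistasis. In the last case, Nagylaki, Hofbauer and Brunovsk\'y \cite{NHB} use an invariant manifold of quasi-linkage equilibrium. Cycles are known in diploid models with finitely many alleles \cite{Akin,Hofbauer}, whereas weak selection with independent mutations at diallelic loci gives a gradient system \cite{CC}. To our knowledge, the existence and stability of the Kimura--Lande state have not been established for the equation with epistasis and finite recombination rates.

\paragraph{Small variance methodology and long-term dynamics.}
The Hopf--Cole method of \cite{DJMP,PB} describes moving Dirac masses for $t$ of order one. With this method, Dekens and Mirrahimi \cite{DM} prove that the limit phase separates the variables when $4\|m\|_\infty<r$. Under additional assumptions on the limit, they derive a canonical equation in which each dominant allele moves proportionally to $-\partial_im$. Every optimal genotype is a rest point of this equation, so it cannot tell what happens once the optimum is reached. In asexual populations, small mutations favour the flattest optimum (see \cite{LP}), as a consequence of the variational characterization of the principal eigenvalue. We will see that no such principle holds for \eqref{Pp}. Nearly Gaussian equilibria have also been constructed for the infinitesimal model \cite{CGP}. There the variance is imposed by the reproduction operator, whereas the operator in \eqref{Pp} preserves all one-locus marginals.

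Our construction of an invariant manifold near a family of approximate solutions follows the general strategy of \cite{Henry,BLZ}. Most of the work lies in estimates which are uniform in $\eps$ and need no smallness of $m$.

\subsection{Assumptions}

We assume that
\begin{equation}\tag{H1}\label{H1}
m\in C^\infty(\R^L,\R_+)\text{ is bounded, together with each of its derivatives.}
\end{equation}
The set of optimal genotypes $\Gamma=\{m=0\}$ is assumed to be a nonempty smooth submanifold without boundary. It may have any dimension and need not be compact. We assume that, for some $c_0>0$,
\begin{align}
m(x)&\ge c_0\min\big(1,\dist(x,\Gamma)^2\big)&&\text{for all }x\in\R^L,\tag{H2}\label{H2}\\
m(z+se_i)&\ge c_0\min(1,s^2)&&\text{for all }z\in\Gamma,\ s\in\R,\ 1\le i\le L.\tag{H3}\label{H3}
\end{align}
Assumption \eqref{H3} means that changing a single allele of an optimal genotype is deleterious. Finally, we say that $S$ splits a set of loci $U$ if $U$ meets both $S$ and $S^c$, and we set $r_U=r\sum_{S\text{ splits }U}\pi_S$. We assume that no two loci are completely linked:
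\begin{equation}\tag{H4}\label{H4}
r_{ij}:=r_{\{i,j\}}>0\quad\text{for all }i\ne j .
\end{equation}

The basic example is stabilizing selection on a trait $Z$:
\begin{equation}\label{eq:trait}
m=\phi(Z(x)),\qquad \phi(0)=0,\quad \phi(u)\ge c\min(1,u^2),\quad \partial_iZ\ge c>0,
\end{equation}
where $\phi$, $\nabla Z$ and each of their derivatives are bounded. It satisfies \eqref{H1}--\eqref{H3}. The Gaussian fitness function corresponds to $\phi(u)=1-e^{-u^2/2V_s}$.

\subsection{Presentation of the results and outline}

Near $\Gamma$, we define
\[
H=D^2m,\qquad \lambda_i=\sqrt{H_{ii}/2},\qquad v_i=1/\lambda_i,\qquad \Lambda=\sum_i\lambda_i .
\]
For $z\in\Gamma$, let $\cG_z$ be the Gaussian density with mean $z$ and covariance matrix $\eps\sv$, where $\sv=\operatorname{diag}(v_i(z))$. Let $F$ be the tangent vector field on $\Gamma$ defined by
\begin{equation}\label{eq:F}
\boxed{\ \sum_{i}\lambda_i\,F_i\,u_i=\sum_i\Big(-2\,\partial_i\Lambda+\frac23\,\partial_i\lambda_i\Big)u_i\qquad\text{for all }u\in T_z\Gamma .\ }
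\end{equation}
We denote by $\|\cdot\|$ the $L^1$ norm, or the total variation norm of a measure. Our main result reduces \eqref{Pp}, for all times, to an ordinary differential equation on $\Gamma$.

\begin{theorem}\label{thm:main}
Assume \eqref{H1}--\eqref{H4}. There exist $\eps_0,\eta_0,\eta_1,\gamma,C>0$ such that, for $\eps\le\eps_0$, there are probability densities $(P_z)_{z\in\Gamma}$ and a $C^1$ tangent vector field $F_\eps$ on $\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] \emph{Invariance.} The map $z\mapsto P_z\in L^1$ is a homeomorphism onto its image. If $\dot z=\eps F_\eps(z)$, then $P_{z(t)}$ solves \eqref{Pp}. Moreover, $\|F_\eps-F\|_{C^1(\Gamma)}\le C\sqrt\eps$.
\item[(ii)] \emph{Shape.} For all $z\in\Gamma$,
\begin{gather}
\int\Big(1+\frac{|x-z|^2}{\eps}\Big)\,|P_z-\cG_z|\,dx\le C\sqrt\eps,\label{eq:shape}\\
\Big\|P_z-\bigotimes_i(P_z)_i+\sum_{i<j}\frac{H_{ij}(z)}{r_{ij}}(x_i-z_i)(x_j-z_j)\,\cG_z\Big\|\le C\eps^{3/2}.\label{eq:LD}
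\end{gather}
\item[(iii)] \emph{Attraction.} Let $\eta\in[\eps,\eta_0]$, $z_*\in\Gamma$, and let $p$ be a solution of \eqref{Pp} such that
\begin{equation}\label{eq:loc}
\int\min\big(1,|x-z_*|^2\big)\,p(t,dx)\le\eta\qquad\text{for }0\le t\le1 .
\end{equation}
Then there is a solution of $\dot z=\eps F_\eps(z)$ with $|z(0)-z_*|\le C\sqrt\eta$ and
\[
\|p(t)-P_{z(t)}\|\le C\,\frac\eta\eps\,e^{-\gamma t}\qquad\text{for all }t\ge0 .
\]
\item[(iv)] \emph{Equilibria.} The stationary solutions of \eqref{Pp} with load $\bar m\le\eta_1$ are exactly the densities $P_z$ with $F_\eps(z)=0$.
\end{enumerate}
\end{theorem}

\begin{rem}[Initial data]\label{rem:data}
The constant $\eta_0$ does not depend on $\eps$. For small $\eps$, condition \eqref{eq:loc} holds for a clonal population $p(0)=\delta_{x^0}$ with $x^0$ in a fixed neighbourhood of $\Gamma$. It also holds for Hopf--Cole data $p(0)\propto e^{u^0/\eps}$, where $u^0$ is continuous, $u^0(x^0)=0$ and $u^0\le-k|x-x^0|^2$; the neighbourhood then depends on $k>0$. In both cases one can take $\eta=C\dist(x^0,\Gamma)^2+o(1)$, with $C$ depending on $k$ in the second case. This follows from \eqref{eq:gronwall} below.
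\end{rem}

By \eqref{eq:shape}, every trait $Z$ with bounded first and second derivatives satisfies
\begin{equation}\label{eq:KL}
\operatorname{Var}_{P_z}(Z)=\eps\sum_iv_i(z)\,\partial_iZ(z)^2+O(\eps^{3/2}),\qquad \int m\,P_z=\eps\Lambda(z)+O(\eps^{3/2}).
\end{equation}
These are the Kimura--Lande formulas, for general epistasis. By (iii), they hold at all times after a transient. Next, if $\eta\to0$ as $\eps\to0$, then (i)--(iii) show that $p(s/\eps)$ converges weakly to $\delta_{\bar z(s)}$ for every $s>0$, where
\begin{equation}\label{eq:second}
\frac{d\bar z}{ds}=F(\bar z),\qquad \bar z(0)=z_*,\qquad s=\eps t=\eps^2\bt .
\end{equation}
We call \eqref{eq:second} the \emph{second canonical equation}. It does not involve the recombination rates. The first term in \eqref{eq:F} is a gradient descent of the load. The second term corrects the response of each locus to its own contribution to the load, whose weight becomes $4/3$ instead of $2$. This difference destroys the gradient structure.

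The theorem does not describe the approach to $\Gamma$ from far away, and its constants depend on $L$. The fact that $\eta_0$ is independent of $\eps$ relies on the following proposition.

\begin{prop}\label{prop:conc}
For every $\eta_*>0$ there are $\eta_0,C>0$ with the following property. If $\eps\le\eta\le\eta_0$ and a solution $p$ satisfies \eqref{eq:loc}, then there exist $t_0\le C+C\log(\eta/\eps)$ and $z\in\Gamma$ such that $|z-z_*|\le C\sqrt\eta$ and $\|p(t_0)-\cG_z\|\le\eta_*$.
\end{prop}

Section~\ref{sec:qual} draws the biological consequences of Theorem~\ref{thm:main}. Section~\ref{sec:prelim} contains preliminary results. In Section~\ref{sec:conc}, we prove Proposition~\ref{prop:conc} by following the lineage of one gene. Section~\ref{sec:lin} provides an approximate solution and its linear stability. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:main}.

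\section{Qualitative results}\label{sec:qual}

Throughout this section, \eqref{H4} holds and $\eps$ is small. We call a solution \emph{localized} if it satisfies \eqref{eq:loc} with $\eta=\eta_0$ for some $z_*\in\Gamma$.

\subsection{Additive traits: equilibrium or endless compensation}

We take $Z=\sum_i\alpha_ix_i$ in \eqref{eq:trait}, with $\alpha_i>0$. This is the classical model: the effects $\alpha_ix_i$ add up, and their mutational variances are $2\eps^2\alpha_i^2$ per unit of time $\bt$.

\begin{prop}\label{prop:add}
There exist a probability density $P$ and a vector $c_\eps\in\Gamma=\alpha^\perp$ such that every localized solution approaches, exponentially fast in $L^1$, one of the solutions $P(x-z-\eps t\,c_\eps)$, $z\in\Gamma$. The variance of the trait under $P$ is $\eps\sqrt{2/\phi''(0)}\,\sum_i\alpha_i+O(\eps^{3/2})$, and
\begin{equation}\label{eq:speed}
c_{\eps,i}=\frac{\phi'''(0)}{3\,\phi''(0)}\Big(\alpha_i-\frac{\sum_j\alpha_j^2}{\sum_j\alpha_j}\Big)+O(\sqrt\eps).
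\end{equation}
If $\phi$ is even, then $c_\eps=0$, and every localized solution converges to an equilibrium. If $\phi'''(0)\neq0$ and the $\alpha_i$ are not all equal, then $c_\eps\ne0$, and \eqref{Pp} has no stationary solution with load at most $\eta_1$.
\end{prop}

\begin{proof}
The problem is invariant under translations along $\Gamma$. Hence $P_z=P(\cdot-z)$ and $F_\eps=c_\eps$ is constant (Remark~\ref{rem:transl}). Near $\Gamma$ we have $\lambda_i=\alpha_i\mathsf k(Z)$, with $\mathsf k=\sqrt{\phi''/2}$. Thus $\nabla\Lambda$ is parallel to $\alpha$, and \eqref{eq:F} gives $F_i=\frac{2\mathsf k'(0)}{3\mathsf k(0)}\alpha_i+K$. The constant $K$ is fixed by $F\perp\alpha$, which yields \eqref{eq:speed}. The variance is given by \eqref{eq:KL}.

If $\phi$ is even, the reflected wave $P(-x-\eps tc_\eps)$ is a localized solution with velocity $-\eps c_\eps$. It must approach a wave with velocity $\eps c_\eps$, so $c_\eps=0$. The last assertion follows from \eqref{eq:speed} and Theorem~\ref{thm:main}(iv).
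\end{proof}

The classical family of neutrally stable equilibria therefore depends on the symmetry of selection. Without it, the distribution of the trait still converges, but the most mutable loci drift towards the side where selection is steeper, and the other loci compensate. In contrast with \cite{WP}, no mutational bias is involved.

\subsection{Multilinear traits: decrease of the genetic variance}

Suppose in \eqref{eq:trait} that $\phi'''(0)=0$ and that $Z$ is affine in each variable in some open set. On the part of $\Gamma$ in this set we have $\partial_{iii}m=0$, that is, $\partial_i\lambda_i=0$. There, \eqref{eq:second} is the gradient descent of $2\Lambda$ for the metric $\sum_i\lambda_i\,dx_i^2$. By \eqref{eq:KL}, both the load and the variance of $Z$ are proportional to $\sum_i\partial_iZ$ at leading order. The slow drift thus reduces the genetic variance, in agreement with the approximate analysis of \cite{HHW}.

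\paragraph{Three examples.}
We return to the selection functions of \cite{DM}, modified outside the region of interest so that \eqref{H1}--\eqref{H3} hold.

\emph{1) $m=x^2+y^2$.} Here $\Gamma$ is a point, and all localized solutions converge to the same equilibrium.

\emph{2) $m=(x+y)^2$.} By Proposition~\ref{prop:add}, applied with an even $\phi$, there is a line of equilibria. The dependence of the final state on the initial state, observed in \cite{DM}, persists with mutations.

\emph{3) $m=(1-xy)^2$ on $[1/R,R]^2$.} To extend the trait to $\R^2$, set $Z=\vartheta(x)\vartheta(y)-1+x-\vartheta(x)+y-\vartheta(y)$. Here $\vartheta$ is smooth, positive, equal to the identity on $[1/R,R]$, and $\vartheta'$ is compactly supported with values in $[0,1]$. On the arc $(x,y)=(e^u,e^{-u})$, we have $\lambda_1=y$ and $\lambda_2=x$. Hence $\Lambda=2\cosh u$ and the metric is $2\cosh u\,du^2$. Equation \eqref{eq:second} reads $u'=-2\tanh u$, that is,
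\[
\bar x(s)-\bar y(s)=\big(\bar x(0)-\bar y(0)\big)\,e^{-2s}.
\]
By $C^1$ closeness, $F_\eps$ has a unique zero on the arc, and this zero attracts the whole arc. In \cite{DM} the final state depends on the initial state. With mutations, this dependence is erased, and the population converges to a single equilibrium close to $\delta_{(1,1)}$.

\subsection{General selection: cycles and chaos}

The following statement is in the spirit of the realization theorems for parabolic equations \cite{Polacik}.

\begin{prop}\label{prop:univ}
Let $M\subset\R^n$ be a compact smooth submanifold without boundary and let $X$ be a smooth vector field on $M$. There is a function $m$ on $\R^{2n}$ satisfying \eqref{H1}--\eqref{H3} such that $\Gamma=\{(u,2u):u\in M\}$ and $F(u,2u)=(X(u),2X(u))$.
\end{prop}

\begin{proof}
Let $m_0$ be smooth, equal to $\dist(\cdot,\Gamma)^2$ near $\Gamma$, positive outside $\Gamma$ and constant outside a compact set. Since $\Gamma$ lies in the linear space $\{(u,2u)\}$, we have $|s|/\sqrt5\le\dist(z+se_i,\Gamma)\le|s|$ for $z\in\Gamma$. Hence $m_0$ satisfies \eqref{H1}--\eqref{H3}, and $1\le v_i\le\sqrt5$. We set
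\[
m=m_0+\sum_{k=1}^n\zeta_k(x)\,(2x_k-x_{n+k})^3 .
\]
The Hessian on $\Gamma$ is unchanged, and so are the restrictions of $\lambda_i$ and $\Lambda$ to $\Gamma$. Since $\frac23\partial_i\lambda_i=\frac16v_i\,\partial_{iii}m$, the one-form on the right-hand side of \eqref{eq:F} is increased by $\sum_k\zeta_k\,(8v_k-2v_{n+k})\,du_k$. The factors $8v_k-2v_{n+k}$ are positive, and every smooth one-form on $M$ is a combination of the $du_k$ with smooth coefficients. We can therefore choose the $\zeta_k$ on $\Gamma$ so as to obtain the prescribed field. We extend them smoothly and cut them off in a neighbourhood of $\Gamma$ thin enough to ensure $m\ge m_0/2$.
\end{proof}

Hyperbolic periodic orbits and Anosov flows persist under $C^1$ perturbations \cite{Anosov}. By Theorem~\ref{thm:main}, there are thus selection functions for which \eqref{Pp} has an attracting periodic solution for all small $\eps$ (take a circle, so that $L=4$). For other selection functions, it has an attracting invariant manifold carrying an Anosov flow. This happens in a haploid population, in a constant environment, with independent and unbiased mutations.

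\section{Preliminary results}\label{sec:prelim}

The positive constants $C,c,\gamma$ may change from line to line. They depend on $m$, $L$, $r$ and $(\pi_S)$, but not on $\eps$ or on $z\in\Gamma$. A dependence on a time horizon $T$ is indicated by a subscript.

Solutions of \eqref{Pp} are mild solutions whose initial datum is a probability measure. Apart from the Laplacian, the right-hand side is a continuous quadratic map on finite measures. Picard iteration gives local existence and uniqueness, also for signed data. Nonnegativity and unit mass are preserved, so these solutions are global.

We set $\beta(s)=\max(-1,\min(s,1))$, and $\beta(y)=(\beta(y_i))_i$ for a vector $y$.

\begin{lem}\label{lem:m}
Let $z\in\Gamma$ and $I_z(y)=m(z+y)-\sum_im(z+y_ie_i)$. With $\beta_i=\beta(y_i)$ and $H=H(z)$, we have for all $y\in\R^L$
\begin{gather}
|I_z(y)|\le C\sum_{i<j}|\beta_i\beta_j|,\qquad \Big|I_z(y)-\sum_{i<j}H_{ij}\beta_i\beta_j\Big|\le C|\beta(y)|\sum_{i<j}|\beta_i\beta_j|,\label{eq:I}\\
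m(z+y)\ge c\beta_i^2-C\sum_{j\ne i}\beta_j^2,\qquad m(z+y)=\tfrac12\beta(y)\cdot H\beta(y)+O(|\beta(y)|^3).\label{eq:m}
\end{gather}
Moreover $c\le\lambda_i\le C$, $\ker H=T_z\Gamma$, and $H\ge c$ on $(T_z\Gamma)^\perp$. In a neighbourhood of $z$ of fixed size, $\Gamma$ is a graph over a ball of $T_z\Gamma$, with derivatives bounded uniformly in $z$.
\end{lem}

\begin{proof}
Let $\tau_jf=f(\cdot+y_je_j)-f$. Telescoping twice gives $I_z(y)=\sum_{i<j}\tau_i\tau_jm(z+\sum_{k<i}y_ke_k)$, and the first bound in \eqref{eq:I} follows from \eqref{H1}. The second bound follows from Taylor's formula if $\max|y_k|\le1$, and from the first bound otherwise. The inequality in \eqref{eq:m} follows from \eqref{eq:I}, \eqref{H3} and Young's inequality. The expansion in \eqref{eq:m} is Taylor's formula if $\max|y_k|\le1$, and is trivial otherwise.

The bounds on $\lambda_i$ and $H$ follow from \eqref{H1}--\eqref{H3}. By the implicit function theorem, the set where the component of $\nabla m$ in $(T_z\Gamma)^\perp$ vanishes is, near $z$, a connected graph with uniform bounds. The corresponding part of $\Gamma$ is contained in this graph and closed in it. It is also open in it, because the dimensions agree. Hence the two sets coincide.
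\end{proof}

Derivatives with respect to $z\in\Gamma$ are always computed in these graph charts. The matrix $\sv H$ is self-adjoint and nonnegative for the scalar product $\sum_i\lambda_iu_iu_i'$. We denote by $\Pi=\Pi_z$ the orthogonal projection, for this scalar product, onto its kernel $T_z\Gamma$. Then, for $t\ge0$,
\begin{equation}\label{eq:matrix}
|e^{-t\sv H}|\le C,\qquad |He^{-t\sv H}|+|e^{-t(\sv H+\Pi)}|\le Ce^{-\gamma t}.
\end{equation}

\begin{lem}\label{lem:LE}
Every solution satisfies $\|p(t)-\bigotimes_ip_i(t)\|\le Ce^{-ct/\eps}+C\sup_{[0,t]}\bar m$.
\end{lem}

\begin{proof}
Let $\Theta_U=\|p_U-\bigotimes_{i\in U}p_i\|$, which vanishes if $|U|\le1$. In the equation for $p_U$, the recombination term is $r\sum_{S\text{ splits }U}\pi_S(p_{U\cap S}\otimes p_{U\setminus S}-p_U)$, and the selection term has norm at most $2\bar m$. For $|U|\ge2$, Duhamel's formula gives
\[
\Theta_U(t)\le2e^{-r_Ut/\eps}+\frac C\eps\int_0^te^{-r_U(t-s)/\eps}\Big(\bar m(s)+\sum_{U'\subsetneq U}\Theta_{U'}(s)\Big)ds .
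\]
Since $r_U>0$ by \eqref{H4}, we conclude by induction on $|U|$.
\end{proof}

\section{Concentration of the population: proof of Proposition~\ref{prop:conc}}\label{sec:conc}

We fix $z\in\Gamma$. In the proofs, we translate the coordinates so that $z=0$.

\subsection{The lineage of a gene}

Fix a solution $p$ and a locus $i$. We define a Markov process $X=(B,Y)$, where $B=X_i$ is the allele at locus $i$ and $Y=(X_j)_{j\ne i}$ is its genetic background. The law of $X_0$ is $p(0)$, and $X$ diffuses with generator $\eps\Delta$. In addition, for each $S$, at rate $r\pi_S/\eps$, the block $S$ or $S^c$ that does not contain $i$ is replaced by an independent sample from the corresponding marginal of $p(t)$. Given $X_0$, the processes $B$ and $Y$ are independent.

If, in each product $p_S\otimes p_{S^c}$, we regard the factor that does not contain $i$ as given, then \eqref{Pp} becomes linear. The Feynman--Kac formula for this linear equation gives
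\begin{equation}\label{eq:FK}
\int\varphi\,p_i(t)=e^{\frac1\eps\int_0^t\bar m}\ \E\Big[\varphi(B_t)\,e^{-\frac1\eps\int_0^tm(B_s,Y_s)ds}\Big].
\end{equation}

Let $\nu_s$ be the law of $Y_s$ when $Y_0=0$. The coordinate $Y_j$ is replaced at rate $r_{ij}/\eps$. Its Brownian displacement since the last replacement, or since time $0$ if there was none, is $O(\eps)$ in every $L^k$. Therefore
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu_s\big(|\beta(y_j)|^k\big)&\le C_k\Big(\eps^k+\sup_{s'\le s}\int|\beta|^kp_j(s')\Big),\\
\nu_s\big(\beta(y_j)\big)&=\int_0^s\frac{r_{ij}}\eps e^{-r_{ij}(s-s')/\eps}\Big(\int\beta\,p_j(s')\Big)ds'+O(\eps).
\end{aligned}
\end{equation}
The next lemma allows us to average the mortality over the background.

\begin{lem}\label{lem:mix}
There is $\theta_0>0$ such that, for every measurable function $f$ with $0\le f\le\theta\le\theta_0$ and every starting point $y$,
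\[
\E_y\,e^{-\frac1\eps\int_0^tf(s,Y_s)ds}\le\exp\Big(C\theta-\frac{1-C\theta}\eps\int_0^t\nu_s(f(s,\cdot))\,ds\Big).
\]
\end{lem}

\begin{proof}
Let $u(s,y)=\E_{s,y}\exp(-\frac1\eps\int_s^tf)$, $\underline u(s)=\inf u(s,\cdot)$ and $K=\sup_{s,y}u(s,y)/\underline u(s)<\infty$. Run two copies of $Y$ from $(s,y)$ and $(s,y')$, with the same Brownian motions and the same replacements. Let $\tau$ be the first time at which all the loci $j\neq i$ have been replaced, capped at $t$. By \eqref{H4}, $\PP(\tau-s>\eps a)\le Le^{-ca}$. The value of $u(\tau,Y_\tau)$ is the same for both copies, and it is at most $K\underline u(\tau)\le Ke^{\theta(\tau-s)/\eps}\underline u(s)$. By the strong Markov property,
\[
|u(s,y)-u(s,y')|\le K\underline u(s)\,\E\Big[\frac{\theta(\tau-s)}\eps e^{\theta(\tau-s)/\eps}\Big]\le CK\theta\,\underline u(s).
\]
Thus $K-1\le CK\theta$, and $K\le1+C\theta$ for small $\theta$. The function $g(s)=\nu_s(u(s,\cdot))$ satisfies $g(t)=1$ and $\eps g'=\nu_s(fu)\ge\nu_s(f)\,g/K$. We integrate this inequality and use $u(0,y)\le Kg(0)$.
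\end{proof}

\subsection{Tail estimates}

Let $\psi(s)=s^2/(1+s^2)$. We have $\beta^2/2\le\psi\le\beta^2$, $\psi'^2\le4\psi$, $\psi''\le2$ and $\psi(s+s')\le2\psi(s)+2\psi(s')$. We define
\[
N_k(p,z)=\eps\max_i\log\int e^{k\psi(x_i-z_i)/\eps}\,p,\qquad \mathsf e(t)=\sup_{s\le t}\int|\beta(x-z)|^2p(s).
\]

\begin{lem}\label{lem:tail}
For every $\varphi\ge0$,
\begin{equation}\label{eq:upper}
\int\varphi\,p_i(t)\le2\,e^{\frac C\eps\int_0^t(\mathsf e+\eps^2)}\ \E\Big[\varphi(B_t)\,e^{-\frac c\eps\int_0^t\beta(B_s-z_i)^2ds}\Big].
\end{equation}
Moreover, there is $k_0>0$, with $8k_0v_i\le1$ on $\Gamma$, such that for every Lipschitz function $k$ with $0\le k\le4k_0$ and $\dot k\le3k_0$,
\begin{equation}\label{eq:tail}
N_{k(t)}(p(t),z)\le N_{k(0)}(p(0),z)+C\int_0^t\mathsf e+C\eps(1+t).
\end{equation}
For constant $k\in(0,k_0]$, we have
\begin{equation}\label{eq:gronwall}
k\,\mathsf e(t)+N_k(p(t),z)\le Ce^{Ct/k}\big(N_k(p(0),z)+\eps\big).
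\end{equation}
\end{lem}

\begin{proof}
In \eqref{eq:FK}, we condition on $(X_0,B)$ and apply Lemma~\ref{lem:mix} to $f=\min(m(B_s,\cdot),\theta)$, with $\theta$ small and fixed. The lower bound in \eqref{eq:m} also holds for $\min(m,\theta)$ if we take $c\le\theta$. Together with \eqref{eq:nu}, this gives \eqref{eq:upper}.

The function $\varphi=e^{k(s)\psi/\eps}$ satisfies
\[
(\partial_s+\eps\partial^2)\varphi\le\Big(\frac{\dot k+4k^2}\eps\,\psi+2k\Big)\varphi\le\Big(\frac c\eps\beta^2+C\Big)\varphi ,
\]
where $c$ is the constant of \eqref{eq:upper}, provided $3k_0+64k_0^2\le c$. It\^o's formula and \eqref{eq:upper} then give \eqref{eq:tail}. Finally, $k\,\mathsf e(t)\le2L\sup_{s\le t}N_k(p(s),z)$ by Jensen's inequality, and \eqref{eq:gronwall} follows from Gronwall's lemma.
\end{proof}

\subsection{Reduction of the scale}

\begin{lem}\label{lem:step}
Let $T$ be large enough. Suppose that $N_{k_0}(p(0),z)\le\sigma^2$, where $\sigma\ge\sqrt\eps$ is small depending on $T$. Then there is $z'\in\Gamma$ with $|z'-z|\le C\sigma$ such that
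\begin{equation}\label{eq:step}
N_{k_0}(p(T),z')\le\big(Ce^{-\gamma T}+o(1)\big)\sigma^2+\eps\log3 .
\end{equation}
If $\sigma^2=9\eps$, then also $\|p(T)-\cG_{z'}\|\le Ce^{-\gamma T}+o(1)$. Here $o(1)\to0$ as $\sigma\to0$ with $T$ fixed, uniformly in $\eps$, $z$ and $p$.
\end{lem}

\begin{proof}
Let $t\in[0,T]$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:apriori}
\int|\beta|^kp(t)\le C_T\sigma^k\quad(k\le4),\qquad \bar m(t)\le C_T\sigma^2,\qquad N_{4k_0}(p(T),0)\le C_T\sigma^2 .
\end{equation}
We set $\ell=\sigma^{3/4}$, so that $\ell^3\ll\sigma^2\ll\ell^2$ and $\ell^2/\eps\ge\sigma^{-1/2}$.

\paragraph{1. Comparison with a quadratic mortality.}
Fix $i$ and let $\mathcal A=\{|X_0|\le\ell,\ \sup_{[0,T]}|B|\le2\ell\}$. The assumption on $p(0)$ and the Brownian tail bound give $\PP(\mathcal A^c)\le e^{-c_T\ell^2/\eps}$. Define
\[
b_i(s)=\sum_{j\ne i}H_{ij}\,\nu_s(\beta(y_j))=O_T(\sigma),\qquad \Phi(s,x_i)=\lambda_i^2x_i^2+b_i(s)x_i .
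\]
On $\mathcal A$, we deduce from \eqref{eq:m}, \eqref{eq:nu} and \eqref{eq:apriori} that
\[
\nu_s(m(B_s,\cdot))=\Phi(s,B_s)+\Phi_0(s)+O_T(\ell^3)=O_T(\ell^2),\qquad \nu_s(m(B_s,\cdot)^2)=O_T(\ell^4),
\]
where $\Phi_0$ is deterministic. We claim that, on $\mathcal A$,
\begin{equation}\label{eq:avg}
\E\Big[e^{-\frac1\eps\int_0^tm(B_s,Y_s)ds}\,\Big|\,X_0,B\Big]=\exp\Big(-\frac1\eps\int_0^t\big(\Phi(s,B_s)+\Phi_0(s)\big)ds+\frac{O_T(\ell^3)}\eps\Big).
\end{equation}
The upper bound is Lemma~\ref{lem:mix} with $\theta=\ell$ and $f=\min(m,\ell)\ge m-m^2/\ell$; note that $\ell\le\ell^3/\eps$. For the lower bound, we use Jensen's inequality and couple $Y$ with the copy started at $0$. The two copies differ by at most $\ell$ until the time $\tau$ of Lemma~\ref{lem:mix} and coincide afterwards. As $m$ is Lipschitz and $\E\tau\le C\eps$, replacing the law of $Y_s$ by $\nu_s$ changes the exponent by at most $C\ell$. This proves \eqref{eq:avg}.

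Consider the measure $\E[\mathbf 1_{|X_0|\le\ell}\,e^{-\frac1\eps\int_0^t\Phi(s,B_s)ds};B_t\in\cdot\,]$, and let $\hat p_i(t)$ be its normalization. Its mass is at least $e^{-C_T\sigma^2/\eps}$, by Jensen's inequality. Since $\Phi\ge-C_T\sigma^2$, the event $\mathcal A^c$ carries at most a fraction $e^{-c_T\ell^2/\eps}$ of this mass. Taking $\varphi=1$ in \eqref{eq:FK} and using the lower bound in \eqref{eq:avg}, we obtain an upper bound on $e^{\frac1\eps\int\bar m}$. We then split \eqref{eq:FK} according to $\mathcal A$ and $\mathcal A^c$. On $\mathcal A$ the term $\Phi_0$ cancels, and on $\mathcal A^c$ we use \eqref{eq:apriori}. This gives $p_i(t)=p_i^\sharp+p_i^\flat$, with nonnegative measures such that
\begin{equation}\label{eq:sandwich}
p_i^\sharp\le e^{C_T\ell^3/\eps}\,\hat p_i(t),\qquad \operatorname{supp}p_i^\sharp\subset[-2\ell,2\ell],\qquad\|p_i^\flat\|\le e^{-c_T\ell^2/\eps}.
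\end{equation}

\paragraph{2. The quadratic problem.}
The equation $\eps\partial_tu=\eps^2u''-\Phi u$ preserves Gaussians (Mehler's formula; see \cite{AC} for its use in this context). Starting from $\delta_y$, the solution has variance $\eps\hat v_i(t)$ and mean $\mu_i(t)+\chi_i(t)y$, where
\begin{equation}\label{eq:mu}
\hat v_i=v_i\tanh(2\lambda_it),\qquad\chi_i=\frac1{\cosh(2\lambda_it)},\qquad\dot\mu_i=-\hat v_i\,(H_{ii}\mu_i+b_i),\quad\mu_i(0)=0 .
\end{equation}
As a function of $y$, its mass is proportional to $e^{-(\alpha y^2+\alpha'y)/\eps}$, where $\alpha=\lambda_i^2\int_0^t\chi_i^2$ and $\alpha'=\int_0^t\chi_i(H_{ii}\mu_i+b_i)$. Let $\gamma_0=2\inf_{\Gamma,i}\lambda_i$ and
\[
\Sigma(t)=\sigma+\int_0^te^{-\gamma_0s}\big(|\mu(s)|+|b(s)|\big)ds ,
\]
so that $0\le\alpha\le C$ and $|\alpha'|\le C\Sigma(t)$. Then $\hat p_i(t)$ is the law of
\begin{equation}\label{eq:mixture}
\mu_i(t)+\chi_i(t)\,\mathsf y+\sqrt{\eps\hat v_i(t)}\;\mathsf g .
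\end{equation}
Here $\mathsf g$ is a standard normal variable independent of $\mathsf y$, and the law of $\mathsf y$ is proportional to $e^{-(\alpha y^2+\alpha'y)/\eps}\,\PP(B_0\in dy,|X_0|\le\ell)$. The normalizing constant is at least $\frac12e^{-C\Sigma^2/\eps}$, because $\PP(|X_0|\le C\sigma)\ge1/2$. Since $|\alpha'y|\le k_0y^2/4+\alpha'^2/k_0$ and $y^2/2\le\psi(y)$ on $[-1,1]$, we obtain
\begin{equation}\label{eq:post}
\E\,e^{k_0\mathsf y^2/4\eps}\le e^{C\Sigma(t)^2/\eps}.
\end{equation}

\paragraph{3. Dynamics of the means.}
Let $0<|\vartheta|\le\sigma$ and $a=|\vartheta|\chi_i/\Sigma\le1$. We have $\vartheta\chi_i\mathsf y\le ak_0\mathsf y^2/4+\vartheta^2\chi_i^2/(ak_0)$. By \eqref{eq:mixture}, \eqref{eq:post} and Jensen's inequality,
\[
\eps\log\int e^{\vartheta(x_i-\mu_i)/\eps}\,\hat p_i(t)\le C\vartheta^2+C|\vartheta|\chi_i\Sigma .
\]
We take $\vartheta=\pm\ell^{3/2}=o(\sigma)$, use \eqref{eq:sandwich}, and apply Jensen's inequality to $p_i^\sharp/\|p_i^\sharp\|$. Since $\|p_i^\flat\|=o(\sigma)$, this gives
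\[
\Big|\int\beta\,p_i(t)-\mu_i(t)\Big|\le Ce^{-\gamma_0t}\Sigma(t)+o(\sigma)\qquad\text{for every }i .
\]
We insert this in \eqref{eq:nu}. The function $\mu$ is $C_T\sigma$-Lipschitz with $\mu(0)=0$, and $\Sigma$ is nondecreasing. Hence $b_i=\sum_{j\ne i}H_{ij}\mu_j+O(e^{-\gamma_0t}\Sigma)+o(\sigma)$. From \eqref{eq:mu} and the definition of $\Sigma$, we deduce
\[
|\dot\mu+\sv H\mu|+\dot\Sigma\le Ce^{-\gamma_0t}\big(|\mu|+\Sigma\big)+o(\sigma).
\]
By \eqref{eq:matrix} and Gronwall's lemma, $|\mu|+\Sigma\le C\sigma$ on $[0,T]$ for small $\sigma$, with $C$ independent of $T$. Using \eqref{eq:matrix} again, we get $|H\mu(T)|\le(Ce^{-\gamma T}+o(1))\sigma$. By Lemma~\ref{lem:m}, there is $z'\in\Gamma$ with $|z'|\le C\sigma$ and
\begin{equation}\label{eq:zprime}
|\mu(T)-z'|\le\big(Ce^{-\gamma T}+o(1)\big)\sigma .
\end{equation}

\paragraph{4. Conclusion.}
Take $t=T$, with $T$ so large that $12\chi_i(T)^2\le1$. Since $8k_0v_i\le1$, we have $\E e^{3k_0v_i\mathsf g^2}\le2$. By \eqref{eq:sandwich} and \eqref{eq:mixture}--\eqref{eq:zprime},
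\[
\int e^{k_0\psi(x_i-z_i')/\eps}p_i^\sharp\le2\exp\frac{C_T\ell^3+3k_0|\mu(T)-z'|^2+C\chi_i(T)^2\sigma^2}\eps\le2e^{(Ce^{-\gamma T}+o(1))\sigma^2/\eps}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:apriori}, the same integral against $p_i^\flat$ is at most $\|p_i^\flat\|^{1/2}e^{C_T\sigma^2/\eps}\le1$. This proves \eqref{eq:step}.

If $\sigma^2=9\eps$, then $\ell^3/\eps\to0$, and \eqref{eq:sandwich} gives $\|p_i(T)-\hat p_i(T)\|=o(1)$. Moreover, by \eqref{eq:mixture}--\eqref{eq:zprime},
\[
\|\hat p_i(T)-(\cG_{z'})_i\|\le C\,\frac{|\mu_i(T)-z_i'|+\chi_i(T)\,\E|\mathsf y|}{\sqrt\eps}+C|\hat v_i(T)-v_i(z')|\le Ce^{-\gamma T}+o(1).
\]
Lemma~\ref{lem:LE} and \eqref{eq:apriori} allow us to pass from the marginals to $p(T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
By \eqref{eq:tail} with $k(t)=k_0t$, we have $N_{k_0}(p(1),z_*)\le\sigma_0^2:=C\eta$, and we may assume $C\ge9$. We choose $T$, and then $\eta_0$, so that the factor of $\sigma^2$ in \eqref{eq:step} is at most $1/8$. If $\sigma^2\ge9\eps$, the right-hand side of \eqref{eq:step} is then at most $\sigma^2/4$. We can thus iterate Lemma~\ref{lem:step} with $\sigma_{n+1}=\max(\sigma_n/2,3\sqrt\eps)$. The value $3\sqrt\eps$ is reached after at most $C+C\log(\eta/\eps)$ steps, and the centre has then moved by at most $C\sigma_0$. We conclude by applying the last assertion of Lemma~\ref{lem:step} with a larger $T$ depending on $\eta_*$, after decreasing $\eta_0$ if necessary.
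\end{proof}

\section{Approximate solution and linear stability}\label{sec:lin}

\subsection{The equation in a moving frame}

Let $\delta=\sqrt\eps$. We write $x=z(t)+\delta\xi$, where $z(t)\in\Gamma$ has a velocity $\dot z=\delta g$ to be chosen, and we set $q(t,\xi)=\delta^Lp(t,x)$. The Gaussian $\cG_z$ becomes $G=\bigotimes G_i$, where $G_i$ is centred with variance $v_i$. We define
\[
V(\xi)=\delta^{-2}m(z+\delta\xi),\qquad V^i(s)=V(se_i),\qquad W=V-\sum_iV^i(\xi_i),
\]
and the weights
\[
\beta_\delta(s)=\beta(\delta s)/\delta,\qquad\omega=1+|\beta_\delta|,\qquad\Omega(\xi)=\sum_i\omega(\xi_i)\le C/\delta .
\]
By \eqref{H3} and Lemma~\ref{lem:m},
\begin{equation}\label{eq:V}
\begin{gathered}
c\,\omega^2\le1+V^i\le C\omega^2,\qquad|V|\le C\Omega^2,\qquad|W|\le C\sum_{i<j}\omega(\xi_i)\omega(\xi_j),\\
\Big|W-\sum_{i<j}H_{ij}\beta_\delta(\xi_i)\beta_\delta(\xi_j)\Big|\le C\delta\prod_k\omega(\xi_k)^2 .
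\end{gathered}
\end{equation}
The upper bounds in the first line also hold for derivatives with respect to $z\in\Gamma$. Indeed, these derivatives of $y\mapsto m(z+y)$ still vanish to second order at $y=0$.

We decompose $q=a+D$, where $a=\bigotimes a_i$ is the product of the marginals of $q$. The linkage disequilibrium $D$ belongs to $\cZ=\{D\in L^1(\R^L):D_i=0\text{ for all }i\}$. Given functions $a_i$ of mass one, not necessarily positive, we introduce the commuting projections
\[
E_j^af=a_j(\xi_j)\int f\,d\xi_j,\qquad Q^a_U=\prod_{j\in U}(1-E^a_j)\prod_{j\notin U}E^a_j,\qquad Q^a=\sum_{|U|\ge2}Q_U^a .
\]
The $Q_U^a$ sum to the identity; this is Hoeffding's decomposition. The range of $Q^a$ is $\cZ$, and $Q^a$ vanishes on functions of the form $\varphi(\xi_i)a$. On $\cZ$, the linear part of the recombination operator is
\begin{equation}\label{eq:R}
R^aD:=r\sum_S\pi_S\big(D_S\otimes a_{S^c}+a_S\otimes D_{S^c}-D\big)=-\sum_{|U|\ge2}r_U\,Q_U^aD .
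\end{equation}
Indeed, on the range of $Q_U^a$, the operator $\prod_{j\in S}E_j^a$ equals $1$ if $S\cap U=\emptyset$ and $0$ otherwise. With $f=Wa+VD$, equation \eqref{Pp} is equivalent to
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
\partial_ta_i&=a_i''+g_ia_i'-\Big(V^i-\int V^ia_i\Big)a_i-f_i+\Big(\int f\Big)a_i,\\
\partial_tD&=\Delta D+g\cdot\nabla D+\delta^{-2}\Big(R^aD+r\sum_S\pi_SD_S\otimes D_{S^c}\Big)-Q^af+\Big(\int Vq\Big)D .
\end{aligned}\right.
\end{equation}

\subsection{The approximate solution}

We write $m_{ijk}=\partial_{ijk}m(z)$. Since $\partial_i\lambda_j=v_jm_{ijj}/4$ and the range of $H$ is $(T_z\Gamma)^\perp$, definition \eqref{eq:F} means that there is a unique $y^*\in(T_z\Gamma)^\perp$ such that
\begin{equation}\label{eq:solv}
\lambda_iF_i+(Hy^*)_i=-\frac13v_im_{iii}-\frac12\sum_{j\ne i}v_jm_{ijj}\qquad\text{for all }i .
\end{equation}
We define
\begin{equation}\label{eq:ansatz}
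\begin{gathered}
a_i^*=(1+\delta\mathsf p_i)\,G_i,\qquad \mathsf p_i(s)=-\frac{v_im_{iii}}{36}(s^3-3v_is)+\lambda_iy_i^*s,\\
D^*=-\delta^2\sum_{|U|\ge2}r_U^{-1}Q_U^{a^*}(Wa^*).
\end{gathered}
\end{equation}
The functions $a^*$ and $\delta^{-2}D^*$, and each of their derivatives in $\xi$ and $z$, are bounded by $Ce^{-c|\xi|^2}$. Moreover,
\begin{equation}\label{eq:Dstar}
D^*=-\delta^2\sum_{i<j}r_{ij}^{-1}H_{ij}\,\xi_i\xi_j\,G+O(\delta^3)\quad\text{in }L^1 .
\end{equation}

Our unknown is $w=(h,\dd)$, where $h_i=a_i-a_i^*$ and $\dd=D-D^*$. It belongs to the Banach space $\cX$ of pairs such that $h_i\in L^1(\R)$, $\int h_i=0$ and $\dd\in\cZ$. This space does not depend on $z$. We use the norms
\begin{gather*}
\|w\|_\cX=\sum_i\|h_i\|+\|\dd\|,\qquad\|w\|_\cY=\sum_i\big(\|\omega^2h_i\|+\|h_i'\|\big)+\delta^{-2}\|\dd\|+\|\nabla\dd\|,\\
\|w\|_{\cE_T}=\sup_{[0,T]}\|w(t)\|_\cX+\int_0^T\|w(t)\|_\cY\,dt .
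\end{gather*}
We let the frame follow the population by choosing
\[
g=\delta F(z)+\Pi_z\Xi(h),\qquad\Xi_i(h)=-\frac{\int h_iG_i'}{\int(G_i')^2}.
\]
The right-hand side of \eqref{eq:sys} is polynomial in $w$. Sorting its terms by degree, we obtain
\begin{equation}\label{eq:zw}
\dot z=\delta^2F(z)+\delta\,\Pi_z\Xi(h),\qquad\partial_tw=\mathcal R(z)+A(z)w+\mathcal N(z,w).
\end{equation}
The second equation includes the term $-\dot z\cdot\partial_z((a_i^*)_i,D^*)$. Every solution of \eqref{eq:zw} yields a possibly signed solution of \eqref{Pp}.

\begin{lem}\label{lem:struct}
We have $\|\mathcal R(z)\|_\cX\le C\delta^2$ and $\|(A(z)-\Delta)w\|_\cX\le C\|w\|_\cY$. The term $\mathcal N$ is a finite sum of multilinear terms $\mathcal M$ of degree $k\ge2$, each satisfying
\[
\|\mathcal M(w_1,\dots,w_k)\|_\cX\le C\sum_j\|w_j\|_\cY\prod_{l\ne j}\|w_l\|_\cX .
\]
The same bounds hold for the derivatives with respect to $z$ of any given order.
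\end{lem}

\begin{proof}
Apart from the Laplacian, each monomial in \eqref{eq:sys} contains at most one factor that is not uniformly bounded: a potential, a first derivative, or a factor $\delta^{-2}$ in front of $D$. By \eqref{eq:V}, it is controlled by one $\cY$ norm. Since $((a_i^*),D^*)$ and its $z$-derivatives are bounded in this norm, the bounds on $A$ and $\mathcal N$ follow.

To estimate $\mathcal R$, we set $w=0$, so that $g=\delta F$ and $\dot z=O(\delta^2)$. In the equation for $D$, the terms $\delta^{-2}R^{a^*}D^*$ and $-Q^{a^*}(Wa^*)$ cancel, by \eqref{eq:R}. All the other terms are $O(\delta^2)$. In the equation for $a_i$, the terms containing $D^*$ are $O(\delta^2)$. By Taylor's formula,
\[
\int V\prod_{j\ne i}a_j^*\,d\xi_j=\lambda_i^2\xi_i^2+\delta\Big(\frac{m_{iii}}6\xi_i^3+K_i\xi_i\Big)+\text{const}+O\big(\delta^2(1+\xi_i^4)\big),
\]
where $K_i=\sum_{j\ne i}(H_{ij}y_j^*+\frac12v_jm_{ijj})$; we used that $a_j^*$ has mean $\delta y_j^*$. The constant disappears when the mean of $V$ is subtracted. By parity, the first two terms have mean $\lambda_i+O(\delta^2)$ under $a_i^*$. The terms of order one cancel, because $G_i''=(\lambda_i^2\xi_i^2-\lambda_i)G_i$. The coefficient of $\delta G_i$ is
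\[
\mathsf p_i''-2\lambda_i\xi_i\mathsf p_i'-\lambda_iF_i\xi_i-\frac{m_{iii}}6\xi_i^3-K_i\xi_i=-\Big(\frac13v_im_{iii}+H_{ii}y_i^*+\lambda_iF_i+K_i\Big)\xi_i ,
\]
which vanishes by \eqref{eq:solv}. These cancellations hold identically in $z$, and the remainders can be differentiated in $z$ with the same bounds.
\end{proof}

\subsection{Linear stability}

We fix $z$ and write $A=A(z)$. For fixed $\delta$, this operator is a first-order perturbation of $\Delta$. It therefore generates a semigroup on $\cX$, and $w_0\mapsto e^{tA}w_0$ is bounded from $\cX$ to $\cE_T$. We need bounds that are uniform in $\delta$. Below, $o(1)\to0$ as $\delta\to0$ with $T$ fixed, uniformly in $z$.

\begin{prop}\label{prop:lin}
For $T\ge2$ and $\delta$ small depending on $T$,
\[
\|e^{tA}w_0\|_{\cE_T}\le C_T\|w_0\|_\cX,\qquad\|e^{TA}w_0\|_\cX\le\big(Ce^{-\gamma T}+o(1)\big)\|w_0\|_\cX .
\]
\end{prop}

We will use two elementary facts. First, by the heat kernel bounds,
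\begin{equation}\label{eq:heat}
\int_0^T\|\nabla u\|\,dt\le C_T\Big(\|u(0)\|+\int_0^T\|\partial_tu-\Delta u\|\,dt\Big).
\end{equation}
Second, suppose that for every $w_0$ of norm one we can find $\tilde w$ with
\begin{equation}\label{eq:approx}
\tilde w(0)=w_0,\qquad\|\tilde w\|_{\cE_T}\le C_T,\qquad\int_0^T\|\partial_t\tilde w-A\tilde w\|_\cX\,dt\le C_T\delta .
\end{equation}
By Duhamel's formula, the norm $K$ of the map $w_0\mapsto e^{tA}w_0\in\cE_T$ satisfies $K\le C_T+C_T\delta K$. For small $\delta$, it follows that $K\le C_T$ and $\|e^{tA}w_0-\tilde w\|_{\cE_T}\le C_T\delta$.

\paragraph{Structure of $A$.}
We differentiate \eqref{eq:sys} at $(a^*,D^*)$. Up to an operator of norm $O(\delta)$ from $\cY$ to $\cX$, we find $Aw=(A_{11}h+A_{12}\dd,\ A_{21}h+A_{22}\dd)$, where
\begin{gather*}
(A_{11}h)_i=\mathcal H_ih_i+\Big(\int V^ih_i\Big)G_i+J_i(h)\,G_i',\qquad \mathcal H_i=\partial^2-V^i+\lambda_i,\\
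J_i(h)=(\Pi\,\Xi(h))_i+v_i\sum_{j\ne i}H_{ij}\int\beta_\delta h_j,\\
(A_{12}\dd)_i=-(V\dd)_i+\Big(\int V\dd\Big)a_i^*,\qquad A_{22}\dd=\Delta\dd+\delta^{-2}R^G\dd-Q^G(V\dd).
\end{gather*}
In the diagonal blocks, we have replaced $a^*$ by $G$. In $A_{11}$, we have also replaced $W$ by its approximation in \eqref{eq:V}, and used $\int\beta_\delta G_j=0$ and $-\beta_\delta G_i=v_iG_i'+O(\delta)$.

The operator $A_{21}$ is the derivative of the second line of \eqref{eq:sys} with respect to $h$. Its only term that is not uniformly bounded in terms of $\sum\|h_i\|$ is $-Q^{a^*}(W\sum_ih_i\otimes\bigotimes_{j\ne i}a_j^*)$. By \eqref{eq:V}, the bound on $W$ has degree one in each $\omega(\xi_i)$. Hence
\begin{equation}\label{eq:off}
\|\Omega^kA_{21}h\|\le C\sum_i\|\omega^{k+1}h_i\|,\qquad\|A_{12}\dd\|_\cX\le C\delta^{k-2}\|\Omega^k\dd\|,\qquad k\in\{0,1\}.
\end{equation}
This gain of one power of $\omega$ is what allows us to avoid any smallness assumption on $m$.

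\begin{lem}[Decay of linkage disequilibrium]\label{lem:A22}
For small $\delta$, $k\in\{0,1\}$ and $\dd\in\cZ$, we have $\|\Omega^ke^{tA_{22}}\dd\|\le Ce^{-\gamma t/\delta^2}\|\Omega^k\dd\|$.
\end{lem}

\begin{proof}
We work in $L^1(\Omega^kd\xi)$ and omit the superscript $G$. The projections $E_j$ are uniformly bounded on this space. Let $\mathcal K=\delta^2\Delta-m(z+\delta\xi)$, so that $\delta^2A_{22}=R+Q\mathcal K$ on $\cZ$. Since $m\ge0$ and $\Omega\geq1$ is Lipschitz, $\|e^{s\mathcal K}\|\le1+C\delta\sqrt s\le Ce^{\delta s}$.

The commutators $[\mathcal K,E_j]$ are uniformly bounded, because $[\Delta,E_j]=\partial_j^2E_j$. Hence the blocks $Q_{U'}\mathcal KQ_U$ with $U'\ne U$ are uniformly bounded. Moreover, $m(z+\delta\xi)$ differs by $O(\delta|\xi_j|)$ from a function independent of $\xi_j$, and multiplication by such a function commutes with $E_j$. Thus $(1-E_j)\mathcal KE_j=O(\delta)$. Choosing $j\in U'\setminus U$, we see that $Q_{U'}\mathcal KQ_U=O(\delta)$ unless $U'\subset U$.

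It follows that the block triangular operator $\tilde{\mathcal K}=\sum_{U'\subset U}Q_{U'}\mathcal KQ_U$, where the sum runs over sets of all sizes, equals $\mathcal K+O(\delta)$. Therefore $\|e^{s\tilde{\mathcal K}}\|\le Ce^{C\delta s}$. By triangularity, its diagonal blocks generate the semigroups $Q_Ue^{s\tilde{\mathcal K}}Q_U$, which satisfy the same bound. By \eqref{eq:R}, the operator $R+Q\tilde{\mathcal K}$ on $\cZ$ is block triangular, its off-diagonal blocks are bounded, and its diagonal semigroups are bounded by $Ce^{-(r_U-C\delta)s}$ with $|U|\ge2$. By \eqref{H4}, its semigroup decays exponentially, uniformly in $\delta$. This property is preserved by the bounded perturbation $Q(\mathcal K-\tilde{\mathcal K})=O(\delta)$.
\end{proof}

\begin{lem}[Decay of the marginals]\label{lem:A11}
Let $T\geq2$, let $\delta$ be small depending on $T$, and let $\|h^0\|_\cX=1$. Then $\|e^{tA_{11}}h^0\|_{\cE_T}\le C_T$, and $\|e^{tA_{11}}h^0\|_\cX\le Ce^{-\gamma t}+o(1)$ for $1\le t\le T$.
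\end{lem}

\begin{proof}
Let $u_i=e^{t\mathcal H_i}h_i^0$ and $M_i=\int u_i$, so that $\dot M_i=\lambda_iM_i-\int V^iu_i$. We apply this identity to the positive and negative parts of $h_i^0$. With \eqref{eq:V} and \eqref{eq:heat}, this gives $\|u\|_{\cE_T}\le C_T$. We define
\[
\tilde h_i=u_i-M_iG_i-y_iG_i',\qquad\text{where}\quad\dot y=-(\sv H+\Pi)y-J(u),\quad y(0)=0 .
\]
Up to errors $O(\delta)$, we have $\mathcal H_iG_i=0$, $\mathcal H_iG_i'=-v_iH_{ii}G_i'$, $\int V^iG_i=\lambda_i$, $\int V^iG_i'=0$ and $\int\beta_\delta G_i'=-1$. Also, $J$ vanishes on even functions. Substituting, we obtain $\partial_t\tilde h-A_{11}\tilde h=O(\delta(|M|+|y|))$ in $\cX$. Thus \eqref{eq:approx} holds for $A_{11}$, and it remains to estimate $\tilde h(t)$.

Let $u^\circ$ be defined like $u$, with $V^i(s)$ replaced by $\lambda_i^2s^2$. By Mehler's formula, the semigroup of this harmonic oscillator maps $L^1$ to $L^2$, and $L^2$ to $L^1((1+|s|)ds)$, at positive times. In $L^2$, its generator has kernel $\R G_i$ and spectral gap $2\lambda_i$. For short times, the mass identity bounds $\int_0^1\|(1+s^2)u_i^\circ\|dt$. Hence there are bounded constants $\alpha_i$ such that
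\begin{equation}\label{eq:HO}
\|u_i^\circ(t)-\alpha_iG_i\|\le Ce^{-\gamma t},\qquad\int_0^\infty e^{\gamma t}\|\omega(u_i^\circ(t)-\alpha_iG_i)\|\,dt\le C .
\end{equation}
Next, let $\mathsf b$ be a Brownian motion with generator $\partial^2$. By the Feynman--Kac formula,
\[
\|u_i(t)-u_i^\circ(t)\|\le e^{\lambda_it}\sup_{s\in\R}\E_s\Big|e^{-\int_0^tV^i(\mathsf b)}-e^{-\int_0^t\lambda_i^2\mathsf b^2}\Big| .
\]
The right-hand side tends to zero with $\delta$, locally uniformly in $t>0$. For bounded $s$, this holds because $V^i$ converges locally uniformly to $\lambda_i^2s^2$. For large $|s|$, both exponentials have small expectation, by the lower bound in \eqref{eq:V}. Using $\|\omega f\|^2\le\|f\|\,\|\omega^2f\|$, we also get $\int_0^T\|\omega(u_i-u_i^\circ)\|dt=o(1)$.

Finally, $|J(u)|\le C\sum_i\|\omega(u_i-\alpha_iG_i)\|$. By \eqref{eq:matrix} and \eqref{eq:HO}, both $|y(t)|$ and $\|u_i-M_iG_i\|$ are at most $Ce^{-\gamma t}+o(1)$ on $[1,T]$.
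\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Let $w_0=(h^0,\dd^0)$ have norm one. We define successively $\dd^1=e^{tA_{22}}\dd^0$, then $h$ and $\dd^2$ by
\[
\partial_th=A_{11}h+A_{12}\dd^1,\quad h(0)=h^0,\qquad\partial_t\dd^2=A_{22}\dd^2+A_{21}h,\quad\dd^2(0)=0 .
\]
By Lemma~\ref{lem:A22} and \eqref{eq:off}, $\|A_{12}\dd^1(t)\|_\cX\le C\delta^{-2}e^{-\gamma t/\delta^2}$. The integral of this bound is at most $C$ on $[0,1]$ and is $o(1)$ on $[1,T]$. Lemma~\ref{lem:A11} then gives $\|h\|_{\cE_T}\le C_T$ and $\|h(T)\|_\cX\le Ce^{-\gamma T}+o(1)$.

We apply Lemma~\ref{lem:A22} and \eqref{eq:off} to $\dd^2$. With $k=0$ and $\omega\le C/\delta$, we get $\sup_{[0,T]}\|\dd^2\|\le C_T\delta$. With $k=1$, we get
\[
\int_0^T\|\Omega\dd^2\|\,dt\le C\delta^2\int_0^T\|h\|_\cY\,dt\le C_T\delta^2,\qquad\text{hence}\qquad\int_0^T\|A_{12}\dd^2\|_\cX\,dt\le C_T\delta .
\]
The gradients of $\dd^1$ and $\dd^2$ are controlled by \eqref{eq:heat}. Therefore $\tilde w=(h,\dd^1+\dd^2)$ satisfies \eqref{eq:approx}, and $\|\tilde w(T)\|_\cX\le Ce^{-\gamma T}+o(1)$.
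\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Using Proposition~\ref{prop:lin}, we fix $T$ such that $\|e^{TA(z)}\|_{\cX\to\cX}\le1/4$ for all $z$ and all small $\delta$. From now on, constants may depend on this $T$.

\paragraph{1. The time-$T$ map.}
We use the chart centred at $z_0\in\Gamma$, with coordinate $\zeta$, and we write $A_0=A(z_0)$. System \eqref{eq:zw} is the case $\vartheta=\delta^2$ of
\begin{align*}
\zeta(t)&=\zeta_0+\delta\int_0^tg(\zeta,w)\,ds,\\
w(t)&=e^{tA_0}w_0+\int_0^te^{(t-s)A_0}\Big[\vartheta\,\delta^{-2}\mathcal R(\zeta)+(A(\zeta)-A_0)w+\mathcal N(\zeta,w)\Big]ds ,
\end{align*}
where $g$ is expressed in the chart. By Lemma~\ref{lem:struct} and Proposition~\ref{prop:lin}, the right-hand side is a smooth map of $(\zeta,w)\in C([0,T])\times\cE_T$ and of the parameters $(\zeta_0,w_0,\vartheta)$. Its derivatives are bounded uniformly in $\delta$ and $z_0$. On a ball of radius $\varrho$, its Lipschitz constant in $(\zeta,w)$ is at most $C(\varrho+\delta+|\vartheta|)$. For small parameters, the contraction principle gives a solution whose derivatives with respect to the parameters are uniformly bounded, at each order. Its component $w$ vanishes when $w_0=0$ and $\vartheta=0$.

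Consequently, there is $\varrho_0>0$ such that the time-$T$ map $\Psi=(\Psi^z,\Psi^w)$ is defined for $\|w\|_\cX\le\varrho_0$, has uniformly bounded derivatives up to order three, and satisfies
\begin{equation}\label{eq:Psi}
\|\Psi^z-z\|_{C^2}\le C\delta,\qquad\|\partial_z^k\Psi^w\|_\cX\le C(\delta^2+\|w\|_\cX)\quad(k\le2),\qquad\|\partial_w\Psi^w\|\le\tfrac12 .
\end{equation}
The last bound holds because $\partial_w\Psi^w=e^{TA(z)}+O(\delta+\|w\|_\cX)$. In particular, $\Psi$ preserves the set $\{\|w\|_\cX\le\varrho_0\}$. We also have
\begin{equation}\label{eq:ET}
\|w\|_{\cE_T}\le C(\delta^2+\|w_0\|_\cX).
\end{equation}

\paragraph{2. The invariant graph.}
For $\theta\in\{\delta,\delta^2\}$, let $\mathcal S_\theta$ be the set of $C^2$ maps $\sw:\Gamma\to\cX$ such that $\|\partial_z^k\sw\|_\cX\le K_k\theta$ for $k=0,1,2$. For $\sw\in\mathcal S_\theta$, the map $z\mapsto\Psi^z(z,\sw(z))$ is $O(\delta)$-close to the identity in $C^2$. It is a diffeomorphism of $\Gamma$, as one sees by applying the contraction principle in the chart centred at a target point. Thus $\Psi$ sends the graph of $\sw$ onto the graph of a map $\mathcal T\sw$. By \eqref{eq:Psi} and the chain rule, for $\delta$ small depending on the $K_k$,
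\[
\|\partial_z^k\mathcal T\sw\|_\cX\le(1+C\delta)\Big(\frac12K_k+C\Big(1+\sum_{l<k}K_l\Big)\Big)\theta,\qquad k=0,1,2 .
\]
We choose $K_0$, $K_1$, $K_2$ successively large, so that $\mathcal T$ preserves both sets $\mathcal S_\theta$. Comparing $\Psi(z,w)$ with $\Psi(z,\sw(z))$, we also obtain
\begin{equation}\label{eq:contract}
\big\|\Psi^w(z,w)-\mathcal T\sw(\Psi^z(z,w))\big\|_\cX\le\tfrac34\|w-\sw(z)\|_\cX\qquad\text{for }\|w\|_\cX\le\varrho_0 .
\end{equation}
Hence $\mathcal T$ is a contraction for the uniform norm. The iterates of every element of $\mathcal S_\delta$ converge to the same map $\sw_\eps$, which is a uniform limit of elements of $\mathcal S_{\delta^2}$. By the bound on second derivatives, $\sw_\eps$ is of class $C^1$, with $\|\sw_\eps\|_{C^1}\le C\delta^2$. The map $\Psi$ sends its graph onto itself, and \eqref{eq:contract} holds with $\sw=\mathcal T\sw=\sw_\eps$.

Each point of this graph lies on a solution of \eqref{eq:zw} defined for all $t\in\R$, and $\|w(t)\|_\cX\le C\delta^2$ by \eqref{eq:ET}. Applying \eqref{eq:contract} between the times $t-nT$ and $t$, and letting $n\to\infty$, we see that $w(t)=\sw_\eps(z(t))$ for all $t$. The graph is therefore invariant under the flow. On it, $\dot z=\eps F_\eps(z)$, where
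\[
F_\eps(z)=F(z)+\delta^{-1}\Pi_z\,\Xi(h_\eps(z)),\qquad\sw_\eps=(h_\eps,\dd_\eps).
\]
In particular, $\|F_\eps-F\|_{C^1}\le C\delta$. Let $q_z$ be the function $a+D$ associated with $(z,\sw_\eps(z))$, and set $P_z(x)=\delta^{-L}q_z((x-z)/\delta)$.

The function $P_z$ has mass one. To see that it is nonnegative, consider the graph that represents the Gaussians $q=G$. By \eqref{eq:ansatz}, it belongs to $\mathcal S_\delta$ if the $K_k$ are large enough. Its iterates under $\mathcal T$ represent solutions of \eqref{Pp} with nonnegative initial data, and they converge to $\sw_\eps$. Hence $P_z\ge0$.

\paragraph{3. Proof of (i) and (ii).}
Along a trajectory on the graph, $|\dot z|\le C\delta^2$, so $\|w(t)-w(0)\|_\cX\le C\delta^4$ on $[0,T]$. The quantity $\sum_i\|\omega^2h_i\|+\delta^{-2}\|\dd\|$ therefore varies by at most $C\delta^2$ on $[0,T]$. Its integral is $O(\delta^2)$ by \eqref{eq:ET}, so it is $O(\delta^2)$ at all times. It follows from \eqref{eq:sys} that $\partial_tw-\Delta w-g\cdot\nabla w=O(\delta^2)$ in $\cX$ at all times. Since $g$ depends only on $t$, the heat kernel bounds give $\|\nabla w\|\le C\delta^2$. We have shown that $\|\sw_\eps(z)\|_\cY\le C\delta^2$.

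Together with \eqref{eq:Dstar}, this proves \eqref{eq:LD}. It also gives
\begin{equation}\label{eq:qG}
\|\Omega^2(q_z-G)\|+\|\nabla(q_z-G)\|\le C\delta .
\end{equation}
Thus the map $z\mapsto P_z-\cG_z\in L^1$ is $C$-Lipschitz and bounded by $C\delta$. The distance $\|\cG_z-\cG_{z'}\|$ is comparable to $\min(1,|z-z'|/\delta)$. Hence, for small $\delta$,
\begin{equation}\label{eq:bilip}
c\min\big(1,|z-z'|/\delta\big)\le\|P_z-P_{z'}\|\le C|z-z'|/\delta .
\end{equation}
This completes the proof of (i).

To deduce \eqref{eq:shape} from \eqref{eq:qG}, it remains to control the far tails. Let $\varphi_N(s)=\min((|s|-1)_+^2,N)$ and $M_N=\sup_{z,i}\int\varphi_N(x_i-z_i)P_z\le N$. We apply \eqref{eq:upper} to the solution $P_{z(t)}$ on $[0,1]$, with $z=z(0)$. We have $\mathsf e(1)\le C\eps$ and $|z(1)-z|\le C\eps$. If $\sup_{[0,1]}|B-B_0|\le1/4$, then either $\varphi_N(B_1-z_i(1))=0$, or $|B_s-z_i|\ge1/4$ on $[0,1]$. The complementary event has probability at most $Ce^{-c/\eps}$ and is independent of $B_0$. Since $\sqrt{\varphi_N}$ is $1$-Lipschitz, we obtain $M_N\le Ce^{-c/\eps}(1+M_N)$. Hence $M_N\le Ce^{-c/\eps}$ for all $N$. As $|\xi_i|\le\omega(\xi_i)+\delta^{-1}(|x_i-z_i|-1)_+$, this proves \eqref{eq:shape}.

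\paragraph{4. Proof of (iii).}
Suppose first that $\|p(0)-\cG_z\|\le\eta_*$ for some $z\in\Gamma$. The corresponding $w(0)$ satisfies $\|w(0)\|_\cX\le C(\eta_*+\delta)\le\varrho_0$ if $\eta_*$ is a small constant. By uniqueness for \eqref{Pp}, the solution $(z(t),w(t))$ of \eqref{eq:zw} represents $p(t)$. By \eqref{eq:contract} and the Lipschitz dependence on the data on $[0,T]$, we have $\|w(t)-\sw_\eps(z(t))\|_\cX\le Ce^{-\gamma t}$. Therefore
\[
\|p(t)-P_{z(t)}\|\le Ce^{-\gamma t},\qquad\dot z=\eps F_\eps(z)+O(\delta e^{-\gamma t}).
\]
Let $\Theta_t$ be the flow of $\eps F_\eps$. Its differential is bounded by $e^{C\eps|t|}$. The curve $\Theta_{-t}(z(t))$ has speed $O(\delta e^{-(\gamma-C\eps)t})$, so it converges to some $z_\infty\in\Gamma$, and $|z(t)-\Theta_t(z_\infty)|\le C\delta e^{-\gamma t/2}$. By \eqref{eq:bilip}, $\|p(t)-P_{\Theta_t(z_\infty)}\|\le Ce^{-\gamma t/2}$.

Under condition \eqref{eq:loc}, we apply this argument from the time $t_0$ of Proposition~\ref{prop:conc}. We extend the limiting trajectory backwards to $t=0$, which moves it by at most $C\eps t_0\le C\eta$. On $[0,t_0]$, the distance between the two solutions is at most $2$. After decreasing $\gamma$, we have $e^{\gamma t_0}\le C\eta/\eps$, and (iii) follows.

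\paragraph{5. Proof of (iv).}
If $F_\eps(z)=0$, then $P_z$ is stationary and its load is $O(\eps)$. Conversely, let $p$ be stationary with $\bar m\le\eta_1$. By Lemma~\ref{lem:LE} and the boundedness of $m$, we have $\int m\bigotimes_ip_i\le C\eta_1$. By Fubini's theorem, there is a point $x$ such that
\[
m(x)+\sum_i\int m(x_1,\dots,x_i',\dots,x_L)\,p_i(dx_i')\le C\eta_1 .
\]
Let $z_*$ be a point of $\Gamma$ closest to $x$. By \eqref{H2}, $|\beta(x-z_*)|^2\le C\eta_1$. The lower bound in \eqref{eq:m} then gives $\int\beta(x_i'-z_{*,i})^2p_i(dx_i')\le C\eta_1$ for all $i$. If $\eta_1$ is small, \eqref{eq:loc} holds with $\eta=\eta_0$, so $P_{z(t)}\to p$ for some trajectory of $\eps F_\eps$. By \eqref{eq:bilip}, $z(t)$ converges to a point $z$ of the closed set $\Gamma$. Then $F_\eps(z)=0$ and $p=P_z$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{rem}\label{rem:transl}
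Suppose that $\Gamma$ is a linear subspace and that $m$ is invariant under translations along $\Gamma$. Then the right-hand side of \eqref{eq:zw} does not depend on $z$, and $\mathcal T$ preserves constant maps. Hence $\sw_\eps$, $q_z$ and $F_\eps$ do not depend on $z$.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{Akin} E. Akin, Cycling in simple genetic systems, \emph{J. Math. Biol.} 13 (1982), 305--324.

\bibitem{AC} M. Alfaro and R. Carles, Replicator-mutator equations with quadratic fitness, \emph{Proc. Amer. Math. Soc.} 145 (2017), 5315--5327.

\bibitem{AKH} J. M. \'Alvarez-Castro, M. Kopp and J. Hermisson, Effects of epistasis and the evolution of genetic architecture: exact results for a 2-locus model, \emph{Theor. Popul. Biol.} 75 (2009), 109--122.

\bibitem{Anosov} D. V. Anosov, Geodesic flows on closed Riemannian manifolds of negative curvature, \emph{Proc. Steklov Inst. Math.} 90 (1967).

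\bibitem{BB} M. Baake and E. Baake, An exactly solved model for mutation, recombination and selection, \emph{Canad. J. Math.} 55 (2003), 3--41.

\bibitem{BLZ} P. W. Bates, K. Lu and C. Zeng, Approximately invariant manifolds and global dynamics of spike states, \emph{Invent. Math.} 174 (2008), 355--433.

\bibitem{Burger} R. B\"urger, \emph{The Mathematical Theory of Selection, Recombination, and Mutation}, Wiley, 2000.

\bibitem{CGP} V. Calvez, J. Garnier and F. Patout, Asymptotic analysis of a quantitative genetics model with nonlinear integral operator, \emph{J. \'Ec. polytech. Math.} 6 (2019), 537--579.

\bibitem{CC} S. Chakraborty and S. Chakraborty, Selection-recombination-mutation dynamics: gradient, limit cycle, and closed invariant curve, arXiv:2304.00256 (2023).

\bibitem{DM} L. Dekens and S. Mirrahimi, Dynamics of Dirac concentrations in the evolution of quantitative alleles with sexual reproduction, arXiv:2111.14814 (2021).

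\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler and B. Perthame, The dynamics of adaptation: an illuminating example and a Hamilton--Jacobi approach, \emph{Theor. Popul. Biol.} 67 (2005), 257--271.

\bibitem{ESW} S. N. Evans, D. Steinsaltz and K. W. Wachter, A mutation-selection model with recombination for general genotypes, \emph{Mem. Amer. Math. Soc.} 222 (2013), no. 1044.

\bibitem{Fleming} W. H. Fleming, Equilibrium distributions of continuous polygenic traits, \emph{SIAM J. Appl. Math.} 36 (1979), 148--168.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HHW} J. Hermisson, T. F. Hansen and G. P. Wagner, Epistasis in polygenic traits and the evolution of genetic architecture under stabilizing selection, \emph{Amer. Nat.} 161 (2003), 708--734.

\bibitem{Hofbauer} J. Hofbauer, The selection mutation equation, \emph{J. Math. Biol.} 23 (1985), 41--53.

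\bibitem{Kimura} M. Kimura, A stochastic model concerning the maintenance of genetic variability in quantitative characters, \emph{Proc. Natl. Acad. Sci. USA} 54 (1965), 731--736.

\bibitem{Lande} R. Lande, The maintenance of genetic variability by mutation in a polygenic character with linked loci, \emph{Genet. Res.} 26 (1975), 221--235.

\bibitem{LP} T. Lorenzi and C. Pouchol, Asymptotic analysis of selection-mutation models in the presence of multiple fitness peaks, \emph{Nonlinearity} 33 (2020), 5791--5816.

\bibitem{NHB} T. Nagylaki, J. Hofbauer and P. Brunovsk\'y, Convergence of multilocus systems under weak epistasis or weak selection, \emph{J. Math. Biol.} 38 (1999), 103--133.

\bibitem{PB} B. Perthame and G. Barles, Dirac concentrations in Lotka--Volterra parabolic PDEs, \emph{Indiana Univ. Math. J.} 57 (2008), 3275--3301.

\bibitem{Polacik} P. Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, \emph{J. Differential Equations} 119 (1995), 24--53.

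\bibitem{Turelli} M. Turelli, Heritable genetic variation via mutation-selection balance: Lerch's zeta meets the abdominal bristle, \emph{Theor. Popul. Biol.} 25 (1984), 138--193.

\bibitem{TB} M. Turelli and N. H. Barton, Dynamics of polygenic characters under selection, \emph{Theor. Popul. Biol.} 38 (1990), 1--57.

\bibitem{WP} D. Waxman and J. R. Peck, The anomalous effects of biased mutation, \emph{Genetics} 164 (2003), 1615--1626.

\end{thebibliography}
\end{document}
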